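\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\allowdisplaybreaks

\title{Variety Replaces Log-Concavity\\ in Multi-Object Money Burning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of heterogeneous objects to a continuum of agents who can be screened only through wasteful effort. Noda and Okada reduce this problem exactly to a single-dimensional one when values are i.i.d.\ with a log-concave CDF. We show that with many object types, a condition on the upper tail is enough. Suppose that the slope of the inverse hazard rate has a limit, possibly infinite, at the top of the support. Unless the limit is $-\infty$, the reduction is exact at every capacity once variety is large. If it is $-\infty$, the reduction fails at some capacity for every number of object types greater than one. We also allow correlated values and give a necessary and sufficient condition for the reduction to hold under every distribution of the favorite-object value.
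\end{abstract}

\section{Introduction}

Public agencies often distribute appointments, housing units, and other scarce objects without charging for them. They can learn who needs an object most by making applicants wait or complete paperwork, but that effort benefits nobody. The natural objective is then \emph{residual surplus}, the value of the allocation net of the effort spent to obtain it.

With one kind of object, the optimal mechanism is known \citep{HR}. With several kinds, the planner has another instrument. She can offer a higher chance of service to agents who are willing to risk receiving their second choice. \citet{NO} identify a setting in which this instrument is useless. There are $K$ object types with equal capacities, and each agent's values are independent draws from a distribution $G$. Their main theorem states that if $\log G$ is concave, the optimum equals that of a single-dimensional market in which an agent's type is the value of her favorite object. They also construct a market with two object types in which this \emph{reduction} fails.

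Log-concavity restricts the whole distribution. It excludes well-separated modes, such as those that arise when a slot is either convenient or nearly unusable, and it excludes densities that rise steeply near the top. Independence excludes agents who need every object more than other agents do. We ask which of these restrictions the reduction requires.

Our first contribution, and the main one, is to remove log-concavity when variety is large (Theorem~\ref{thm:variety}). Let $\vartheta=(1-G)/g$ be the inverse hazard rate, and suppose that $\vartheta'$ has a limit $\gamma\in[-\infty,\infty]$ at the top of the support. If $\gamma>-\infty$, there is a finite $K_0$ such that the reduction is exact for every $K\ge K_0$ and every capacity. Apart from smoothness and a mild growth bound at zero, the body of the distribution is unrestricted. If $\gamma=-\infty$, the reduction fails at some capacity for every $K\ge2$. This second case includes a distribution with an increasing hazard rate, for which no screening is optimal with one object type and is never optimal with more than one.

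Our second contribution is a characterization for correlated values (Theorem~\ref{thm:iff}). Describe an agent by her favorite value and by the gaps between that value and her other values. Given the conditional distribution of the gaps, the reduction is exact for every distribution of the favorite value if and only if the gaps rise with the favorite value in the increasing concave order. For i.i.d.\ values, this condition is equivalent to log-concavity of $G$. It also holds in common-factor models, including the Gaussian copula that \citet{NO} examine numerically.

Our third contribution is the criterion behind both results (Theorem~\ref{thm:criterion}). It allows the gaps to shrink as the favorite value rises, and it compares the rate at which they shrink with the slack in the single-dimensional problem. It contains the theorem of \citet{NO}, and it also establishes the reduction for \emph{every} $K$ under some distributions that are not log-concave.

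\section{Related Literature}

The closest paper is \citet{NO}. We use their model and their quantile representation of non-favorite values. Our Lemma~\ref{lem:threshold} adapts their proof that upward incentive constraints suffice, and our negative result builds on their idea of attracting nearly indifferent agents with a mixed option. Their large-variety theorems describe the reduced market or approximate the first best. Theorem~\ref{thm:variety} shows that the reduced and unrestricted problems have exactly the same value at finite $K$. The new ingredients are rescaled incentive constraints, the concave order, and a way to merge all low types into one.

For revenue maximization, \citet{HH14,HH21} and \citet{Yang21} derive single-dimensional solutions from first-order stochastic monotonicity, and \citet{Yang21} shows that one direction of the incentive constraints suffices. Converses obtained by varying the distribution of a scalar type appear in \citet{HH14} and \citet{Yang26}. Theorem~\ref{thm:iff} is a result of that kind for residual surplus. Its proof uses a discounted lottery near a posted price, a device familiar from \citet{Than}.

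Under a welfare objective, \citet{Tok26} characterizes when single-good options are optimal in a model without any payments. His sufficient condition for symmetric goods also asks high-value agents to be more selective. \citet{Tok25} allows burned payments and studies deterministic mechanisms for two goods. Another line of work approximates optimal residual surplus within constant factors \citep{GLT,CLW}. Those results apply to finite markets and do not address exact optimality.

\section{Continuous Market}

\subsection{Model}

There are a unit mass of agents and $K$ object types, each with capacity $\bar m/K$, where $\bar m\in(0,1)$. Unless stated otherwise, $K\ge2$. A valuation vector $\bv\in V=[0,\bar v)^K$, with $\bar v\le\infty$, is drawn from an exchangeable distribution. A mechanism consists of Borel maps $\bx:V\to\mathbb R_+^K$ and $p:V\to\mathbb R_+$. Write $|\bx|=\sum_kx_k$. The mechanism is \emph{feasible} if $|\bx|\le1$, $\E[x_k(\bv)]\le\bar m/K$ for each $k$, and
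\[
\bv\cdot\bx(\bv)-p(\bv)\ge\max\{0,\ \bv\cdot\bx(\bv')-p(\bv')\}\qquad\text{for all }\bv,\bv'\in V.
\]
Its residual surplus is $\E[\bv\cdot\bx(\bv)-p(\bv)]$. Let $V^{\mathrm{full}}(\bar m)$ be the supremum over feasible mechanisms. A mechanism that attains it is \emph{efficient}.

The \emph{favorite value} is $T=\max_kv_k$. We assume that its distribution function $H$ is continuous and has a finite mean $\mu$, and we write $\bar H=1-H$. In the \emph{reduced market}, an agent's type is $T$ and the resource is the right to a favorite object. Its value at capacity $b\in[0,1]$ is
\[
\R(b)=\sup\Big\{\int_0^{\bar v}\bar H(t)x(t)\,dt:\ x:[0,\bar v)\to[0,1]\text{ nondecreasing},\ \int x\,dH\le b\Big\}
\]
\citep[Lemma~4]{NO}. The function $\R$ is concave and nondecreasing, with $\R(0)=0$ and $\R(1)=\mu$. A posted price $a$ uses capacity $\bar H(a)$ and yields $B(a)=\E[(T-a)_+]$. Every monotone allocation is a mixture of posted prices and the zero allocation. Hence, for all $\lambda\ge0$,
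\begin{equation}\label{eq:R}
B(a)\le\R(\bar H(a)),\qquad \mu b\le\R(b)\le\lambda b+\sup_{a}\big(B(a)-\lambda\bar H(a)\big)_+ .
\end{equation}

A reduced mechanism can be run in the original market by assigning favorite objects, so $V^{\mathrm{full}}(\bar m)\ge\R(\bar m)$. The reduction is \emph{exact} at $\bar m$ if equality holds.

\emph{No screening} gives each agent her favorite object for free with probability $\bar m$. It is the outcome of serial dictatorship and yields $\mu\bar m$. The distribution $H$ is \emph{NBUE} (new better than used in expectation) if $B(a)\le\mu\bar H(a)$ for all $a$. By \eqref{eq:R} and concavity, $\R(\bar m)=\mu\bar m$ if and only if $H$ is NBUE \citep[Theorem~4]{NO}. Thus no screening is efficient if and only if $H$ is NBUE and the reduction is exact.

In an \emph{i.i.d.\ market}, the values are independent draws from $G$, so $H=G^K$. We assume that $G$ has a finite mean and a density $g$ that is positive and continuously differentiable on $(0,\bar v)$. We write $\bar G=1-G$ and $\vartheta=\bar G/g$.

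\subsection{Reduction to a Single-Dimensional Environment}

An agent's \emph{gap vector} is $D=T\one-\bv$. Let $D_t$ have the conditional law of $D$ given $T=t$. We call $(D_t)_{0<t<\bar v}$ the \emph{gap kernel}. It can be any measurable family of exchangeable vectors such that $D_t\in[0,t]^K$ and the smallest coordinate of $D_t$ is zero. Together, $H$ and the kernel determine the distribution of $\bv$.

Write $X\preceq X'$ if $\E[L(X)]\le\E[L(X')]$ for every concave, nondecreasing, Lipschitz function $L:\mathbb R^K\to\mathbb R$. This is the increasing concave order \citep{SS}. It is weaker than first-order dominance.

\begin{definition}[Monotone Gaps]
Let $\Lambda$ be a positive, continuous, nondecreasing function on $(0,\bar v)$. A kernel is \emph{$\Lambda$-monotone} if $\Lambda(s)D_s\preceq\Lambda(t)D_t$ whenever $s<t$. It is \emph{monotone} if this holds with $\Lambda\equiv1$.
\end{definition}

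Under monotone gaps, agents with higher favorite values are more reluctant to accept substitutes. An increasing $\Lambda$ permits the opposite pattern but limits its strength. Define
\[
B_\Lambda(a)=\int_a^{\bar v}\Big(t-a\frac{\Lambda(a)}{\Lambda(t)}\Big)dH(t).
\]

\begin{theorem}[Criterion for Exact Reduction]\label{thm:criterion}
Fix $H$ and $\Lambda$. The reduction is exact for every $K$, every $\Lambda$-monotone kernel, and every capacity if and only if
\begin{equation}\label{eq:criterion}
B_\Lambda(a)\le\R(\bar H(a))\qquad\text{for all }a\in(0,\bar v).
\end{equation}
\end{theorem}

To deter all agents with $T<a$, the planner must impose a burden of $a$ on the marginal agent. Effort costs every recipient the same amount. The risk of a mismatch costs less to an agent with smaller gaps, and can lower the burden on type $t$ to $a\Lambda(a)/\Lambda(t)$. Condition \eqref{eq:criterion} says that even this cheaper form of exclusion does not beat the reduced optimum. The condition holds automatically when $\Lambda\equiv1$.

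The criterion enlarges the class of i.i.d.\ markets in which the reduction holds at all varieties and capacities.

\begin{proposition}\label{prop:beta}
Let $G(t)=1-(1-t)^{1/\alpha}$ on $[0,1)$, with $\alpha>1$. Then $\log G$ is not concave. Nevertheless, for every $K$ and $\bar m$, the reduction is exact and no screening is efficient.
\end{proposition}

\subsection{Scope of the Reduction}

We next hold the kernel fixed and let $H$ vary.

\begin{theorem}[Characterization with Correlated Values]\label{thm:iff}
Fix $K$ and a kernel whose law is weakly continuous in $t$. The reduction is exact for every $H$ and every capacity if and only if the kernel is monotone. If the kernel is not monotone, the reduction fails for some $H$ that has a density.
\end{theorem}

For necessity, we choose $H$ so that a posted price is optimal in the reduced market, while some menu of lotteries costs the inframarginal buyers less than it costs the marginal ones. Mixing a small amount of that menu into the posted price helps the buyers and leaves demand unchanged to first order.

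\begin{corollary}\label{cor:selection}
Fix $K$ and $G$. The reduction is exact at every capacity for every value distribution with a finite mean and a density of the form $w(\max_kv_k)\prod_kg(v_k)$ if and only if $\log G$ is concave.
\end{corollary}

The ``if'' direction with $w\equiv1$ is Theorem~1 of \citet{NO}. Their hypothesis is therefore precisely what is needed for the reduction to survive arbitrary selection on the favorite value.

\begin{corollary}\label{cor:factor}
Let $v_k=\phi(X_0+X_k)$ have a finite mean, where $\phi:\mathbb R\to(0,\infty)$ is an increasing convex bijection and $X_0,\dots,X_K$ are independent with positive densities on $\mathbb R$. Suppose that $X_0$ has a log-concave density and that $X_1,\dots,X_K$ share a log-concave CDF. Then the reduction is exact for every $K$ and $\bar m$.
\end{corollary}

For example, take normal factors with total variance one and $\phi=(-\log(1-\Phi))^{1/\alpha}$, where $\Phi$ is the standard normal CDF and $0<\alpha\le1$. This gives Weibull values joined by a Gaussian copula with any correlation in $(0,1)$, the specification used in the within-agent correlation experiments of \citet{NO}.

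\subsection{Effects of Large Variety}

We return to i.i.d.\ markets, fix $G$, and let $K$ grow. In this subsection we also assume that
\begin{equation}\label{eq:zero}
g(t)=O(t^{\epsilon-1})\quad\text{as }t\downarrow0,\quad\text{for some }\epsilon\in(0,1].
\end{equation}
This holds whenever $g$ is bounded near zero. It also holds for all Weibull, Gamma, and Beta distributions.

\begin{theorem}[Variety Replaces Log-Concavity]\label{thm:variety}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that either (a) $\bar v=\infty$ and $\log G$ is concave on some interval $[\theta_0,\infty)$, or (b) $\bar v<\infty$ and $\liminf_{t\uparrow\bar v}\vartheta'(t)>-\infty$. Then there is $K_0$ such that the reduction is exact for every $K\ge K_0$ and every $\bar m\in(0,1)$.
\item[(ii)] Suppose that $\bar v<\infty$ and $(\bar v-t)/\vartheta(t)\to0$ as $t\uparrow\bar v$. Then, for every $K\ge2$, the reduction fails at all sufficiently small capacities. It fails at every capacity if $G^K$ is NBUE.
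\item[(iii)] Suppose that $\gamma=\lim_{t\uparrow\bar v}\vartheta'(t)$ exists in $[-\infty,\infty]$. Then (i) applies if $\gamma>-\infty$, and (ii) applies if $\gamma=-\infty$.
\end{enumerate}
\end{theorem}

Case (a) covers every density on $(0,\infty)$ that is eventually nonincreasing, however many modes it has. Case (b) covers every Beta density and every density that is positive and continuously differentiable at $\bar v$. A finite limit $\gamma$ is the von Mises condition of extreme value theory. Hence, under \eqref{eq:zero}, the Gumbel and Fr\'echet results of \citet{NO} describe the unrestricted problem without any log-concavity assumption.

When $K$ is large, agents whose favorite value lies below the tail are exponentially rare. Rarity alone would give only an approximate reduction. Exactness comes from showing that excluding these agents is costly under every instrument. The burden on the remaining agents is at least an inverse power of $K$, which exceeds the exponentially small benefit of exclusion.

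In part (ii), the distribution behaves as if it had an atom at $\bar v$. Almost every agent whose two best values are very close has both values near $\bar v$. Willingness to accept a lottery between them then identifies the highest types, for any $K$.

\begin{corollary}\label{cor:SD}
Under the hypotheses of Theorem~\ref{thm:variety}(i), let $\bar e=\sup_a\E[v_1-a\mid v_1>a]$. If $\bar e<\infty$, no screening is efficient at every capacity for all sufficiently large $K$. If $\bar e=\infty$, it is not efficient for any $K$ or $\bar m$.
\end{corollary}

Some restriction on the tail is needed even for the qualitative claim that variety favors no screening. Consider
\[
G(t)=1-\frac1{1-\log(1-t)},\qquad 0\le t<1 .
\]
Here $g(0)=1$ and $\vartheta'(t)=\log(1-t)$. The hazard rate is increasing, so $G$ is NBUE and no screening is efficient when $K=1$. Every $G^K$ is also NBUE \citep[Theorem~6]{NO}. However, $\gamma=-\infty$, so no screening is inefficient for every $K\ge2$ and every capacity.

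\section{Concluding Remarks}

Log-concavity of the CDF is exactly the condition under which the reduction is robust to selection on the favorite value. For a given i.i.d.\ population facing many objects, only the upper tail matters, and Theorem~\ref{thm:variety} classifies every distribution satisfying \eqref{eq:zero} for which $\vartheta'$ has a limit.

We have not obtained a necessary and sufficient condition for a single triple $(G,K,\bar m)$. Theorem~\ref{thm:variety} also leaves some oscillating tails undecided, and its threshold $K_0$ depends on the whole of $G$. All of the results assume equal capacities.

\appendix
\part*{Appendix}

\section{The Criterion and Its Scope}

We first turn the multidimensional incentive constraints into single-dimensional inequalities. We then bound the resulting problem by threshold rules and apply the bound.

All lower bounds use finite menus that contain the null option and are invariant under relabeling the objects. Agents randomize uniformly among their best options, so all object types are used equally. Multiplying all allocations and prices by a positive constant leaves choices unchanged.

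\subsection{Rescaled Incentive Constraints}

Fix a feasible mechanism and define $u(z)=\sup_{\bv\in V}\{z\cdot\bx(\bv)-p(\bv)\}$ for $z\in\mathbb R^K$. This function is convex, nondecreasing, and Lipschitz. It equals the truthful payoff on $V$, and $u(0)=0$. Let
\[
U(t)=\E[u(t\one-D_t)],\qquad Y(t)=\E\big[|\bx(t\one-D_t)|\big].
\]
Then $0\le Y\le1$ and $0\le U(t)\le tY(t)$. Residual surplus is $\int U\,dH$, and $\int Y\,dH\le\bar m$.

Let $\lambda\ge0$ be a supergradient of $\R$ at $\bar m$, so that $\bar m$ maximizes $\R(b)-\lambda b$. To prove exactness at $\bar m$, it suffices to show that every feasible mechanism satisfies
\begin{equation}\label{eq:goal}
\int(U-\lambda Y)\,dH\le\max_{b\in[0,1]}\big(\R(b)-\lambda b\big).
\end{equation}
The right-hand side is nonnegative.

\begin{lemma}[Rescaling]\label{lem:IC}
Let $\xi$ be a bounded random vector, let $\sigma\ge0$ and $c\in(0,1]$, and suppose that $c\xi\preceq D_t$. Then
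\[
U(t)\le c\,\E[u(\sigma\one-\xi)]+(t-c\sigma)Y(t).
\]
\end{lemma}

\begin{proof}
For $\bv=t\one-D_t$, the definition of $u$ gives $u(c\sigma\one-D_t)\ge u(\bv)-(t-c\sigma)|\bx(\bv)|$. The map $d\mapsto-u(c\sigma\one-d)$ is concave, nondecreasing, and Lipschitz. Therefore
\[
U(t)-(t-c\sigma)Y(t)\le\E[u(c\sigma\one-D_t)]\le\E[u(c\sigma\one-c\xi)]\le c\,\E[u(\sigma\one-\xi)],
\]
where the last step uses convexity and $u(0)=0$.
\end{proof}

If $s<t$, $\Lambda(s)\le\Lambda(t)$, and $\Lambda(s)D_s\preceq\Lambda(t)D_t$, then taking $\xi=D_s$, $\sigma=s$, and $c=\Lambda(s)/\Lambda(t)$ gives
\begin{equation}\label{eq:up}
\Lambda(t)U(t)\le\Lambda(s)U(s)+\big(t\Lambda(t)-s\Lambda(s)\big)Y(t).
\end{equation}

\subsection{Threshold Rules Suffice}

The next lemma extends the chain and exchange argument of \citet[Lemmas~8--11]{NO} to nonconstant $\Lambda$ and to distributions with atoms.

\begin{lemma}[Threshold bound]\label{lem:threshold}
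Let $P$ be a probability measure with a finite mean on a Borel set $\mathcal T\subseteq(0,\infty)$. Let $\Lambda$ be positive and nondecreasing on $\mathcal T$. Write $\tilde a=a\Lambda(a)$ for $a\in\mathcal T$, and $\tilde0=0$. Suppose that Borel functions $U,Y$ on $\mathcal T$ satisfy $0\le Y\le1$, $0\le U(t)\le tY(t)$, and \eqref{eq:up} for all $s<t$. Then, for every $\lambda\ge0$,
\[
\int(U-\lambda Y)\,dP\le\sup_{a\in\mathcal T\cup\{0\}}\bigg(\int_{t>a}\Big(t-\frac{\tilde a}{\Lambda(t)}-\lambda\Big)dP(t)\bigg)_+ .
\]
\end{lemma}

\begin{proof}
First let $P$ have finite support $t_1<\dots<t_n$, and put $t_0=0$. We claim that
\begin{equation}\label{eq:chain}
\Lambda(t_i)U(t_i)\le\sum_{j=1}^i(\tilde t_j-\tilde t_{j-1})\min_{j\le l\le i}Y(t_l).
\end{equation}
If no $k\in\{1,\dots,i-1\}$ has $Y(t_k)<Y(t_i)$, this is the inequality $U(t_i)\le t_iY(t_i)$. Otherwise take the largest such $k$. The minimum equals $Y(t_i)$ for $j>k$ and $\min_{j\le l\le k}Y(t_l)$ for $j\le k$. The claim then follows by induction from \eqref{eq:up} applied to $t_k<t_i$.

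Put $\beta_k(t)=t-\tilde t_k/\Lambda(t)-\lambda$, which increases in $t$ and decreases in $k$. For $y\in[0,1]$, divide $\{i:Y(t_i)>y\}$ into maximal runs of consecutive indices. Let $k(i,y)+1$ be the first index of the run containing $i$. Writing each minimum in \eqref{eq:chain} as an integral of indicators gives
\[
\int(U-\lambda Y)\,dP\le\int_0^1\sum_{i:\,Y(t_i)>y}P(\{t_i\})\,\beta_{k(i,y)}(t_i)\,dy .
\]
Fix $y$. If no run makes a positive contribution, the sum is at most zero. Otherwise, let the first run with a positive contribution start at $k+1$. Then $\beta_k$ is positive somewhere on that run, and hence at every point after it. It also dominates the functions used by later runs. The sum is therefore at most $\sum_{i>k}P(\{t_i\})\beta_k(t_i)$. This proves the finite case.

For general $P$, apply the finite case to the empirical measures $P_n$ of an i.i.d.\ sample. The left-hand side converges almost surely. On the right, the integral equals
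\[
\int\big(t-\tilde a/\Lambda(t)\big)_+dP_n(t)-\lambda P_n((a,\infty)).
\]
The second term converges uniformly in $a$ by the Glivenko--Cantelli theorem. Regard the first as a function of $\tilde a\in[0,\infty)$. It is nonnegative and nonincreasing, and almost surely it converges at every rational point to a continuous function that vanishes at infinity. It therefore converges uniformly as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

Suppose that \eqref{eq:criterion} holds and that the kernel is $\Lambda$-monotone. Then \eqref{eq:up} holds, and Lemma~\ref{lem:threshold} applies with $P=H$. The threshold $a=0$ contributes $\mu-\lambda=\R(1)-\lambda$. A threshold $a>0$ contributes $B_\Lambda(a)-\lambda\bar H(a)\le\R(\bar H(a))-\lambda\bar H(a)$. This proves \eqref{eq:goal}.

Conversely, suppose that $B_\Lambda(a)>\R(\bar H(a))$. Then $0<\bar H(a)<1$, because $0<B_\Lambda(a)\le\mu$. Let the favorite object be uniformly random, and let every other gap equal $d(t)=\min\{t,\,a\Lambda(a)/\Lambda(t)\}$. Since $\Lambda(t)d(t)$ is nondecreasing, the kernel is $\Lambda$-monotone. Offer the uniform lottery over all objects at price $a/K$. It gives type $t$ the payoff
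\[
\frac{t-a}K+\Big(1-\frac1K\Big)\Big(t-a\frac{\Lambda(a)}{\Lambda(t)}\Big)_+ ,
\]
which has the sign of $t-a$. The menu uses capacity $\bar H(a)$ and yields at least $(1-1/K)B_\Lambda(a)$. For large $K$, this exceeds $\R(\bar H(a))$. \qed

\subsection{Proof of Theorem~\ref{thm:iff}}

Sufficiency follows from Theorem~\ref{thm:criterion} with $\Lambda\equiv1$ and from \eqref{eq:R}.

For necessity, suppose that $\E[L(D_t)]<\E[L(D_s)]$ for some $s<t$ and some concave, nondecreasing, Lipschitz $L$. By exchangeability, we may average $L$ over permutations and assume that it is symmetric. After rescaling, its supergradients $y$ satisfy $y\ge0$ and $|y|\le1$. Approximating it uniformly on $[0,t]^K$ by supporting planes, we may assume that
\[
L(d)=\min_{(y,c)\in\mathcal P}(y\cdot d+c)
\]
for a finite, permutation-invariant set $\mathcal P$ with such slopes. The function $\ell(z)=\E[L(D_z)]$ is continuous. Subtract a constant from $L$ so that $\ell(s)=0>\ell(t)$.

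Let $\lambda=(t-s)/2$ and $0<\eta<\lambda/2$. Let $H$ have density $h(z)=e^{-z/\lambda}/\lambda$ on $(0,s+\eta)$, and spread the remaining mass uniformly on $(t-\eta,t)$. The function $B(a)-\lambda\bar H(a)$ is constant on $[0,s+\eta]$, with value $\bar H(s+\eta)(\lambda-3\eta/2)>0$. It decreases on $[s+\eta,t-\eta]$ and is nonpositive afterward. Hence \eqref{eq:R} gives $\R(\bar m)=B(s)$ for $\bar m=\bar H(s)$. As $\eta\downarrow0$, we have $\int_s^t\ell\,dH\to e^{-s/\lambda}\ell(t)<0$. Fix $\eta$ so that $\Delta=-\int_s^t\ell\,dH>0$.

Let $e_k$ be the $k$-th unit vector. For small $\delta>0$, each $k$, and each $(y,c)\in\mathcal P$, offer the lottery $\delta y+(1-\delta|y|)e_k$ at price $s+\delta c>0$. An agent's best non-null option gives her $T-s-\delta L(D)$. Residual surplus is therefore at least
\[
\E\big[(T-s-\delta L(D))\one\{T>s\}\big]=B(s)+\delta\Delta .
\]
Let $C$ bound $|L|$ on $[0,t]^K$. Total demand is at most
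\[
\Pr\big(T\ge s+\delta L(D)\big)=\bar m+\delta\int_{-C}^Ch(s+\delta z)\Big[\Pr\big(L(D_{s+\delta z})\le z\big)-\one\{z>0\}\Big]dz .
\]
By weak continuity and dominated convergence, the integral tends to $-h(s)\ell(s)=0$. Demand is thus at most $\bar m+o(\delta)$. Scaling the menu by a factor $1-o(\delta)$ makes it feasible. Its surplus is still at least $B(s)+\delta\Delta-o(\delta)$, which exceeds $\R(\bar m)$ for small $\delta$. \qed

\subsection{Gaps in I.I.D.\ Markets}

Let $Q=G^{-1}$, $\rho=g/G$, and $\psi=Gg'/g^2$. Let $Z\in[0,1]^K$ have one uniformly chosen coordinate equal to one, with the others independent and uniform. As in \citet[Lemma~5]{NO}, the kernel of an i.i.d.\ market is
\begin{equation}\label{eq:coupling}
D_t=t\one-Q(G(t)Z),
\end{equation}
where $Q$ acts coordinatewise. It is weakly continuous in $t$.

\begin{lemma}[Monotonicity test]\label{lem:iid}
Let $\Lambda$ be positive and continuously differentiable on an interval $I\subseteq(0,\bar v)$, and put $\kappa=\Lambda'/\Lambda$. Define
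\[
f(y,t)=1-\frac{\rho(t)}{\rho(y)}+\kappa(t)(t-y).
\]
Suppose that $\int_s^tf(y,t)\,dG(y)\ge0$ for all $t\in I$ and $0\le s<t$. Then, for every $K$, $\Lambda(s)D_s\preceq\Lambda(t)D_t$ for all $s<t$ in $I$.
\end{lemma}

\begin{proof}
Given the favorite label, the other gaps are independent. By replacing them one at a time, it suffices to compare a single non-favorite gap $d_t$. For bounded nonnegative scalars, the order is generated by the functions $\min\{\cdot,\eta\}$ with $\eta>0$. Set $G=0$ on the negative axis. Since $\Pr(d_t>z)=G(t-z)/G(t)$,
\[
\E\big[\min\{\Lambda(t)d_t,\eta\}\big]=\frac{\Lambda(t)}{G(t)}\int_s^tG(y)\,dy,\qquad s=t-\frac\eta{\Lambda(t)} .
\]
We have $ds/dt=1+\kappa(t)(t-s)$. The derivative in $t$ is therefore $\Lambda(t)/G(t)$ times
\[
G(t)-G(s)-\rho(t)\int_s^tG(y)\,dy+\kappa(t)\int_s^t\big(G(y)-G(s)\big)dy=\int_{s_+}^tf(y,t)\,dG(y)\ge0 .\qedhere
\]
\end{proof}

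Because $(1/\rho)'=1-\psi$, we also have the pointwise bound
\begin{equation}\label{eq:local}
f(y,t)\ge(t-y)\Big(\kappa(t)-\rho(t)\max_{[y,t]}\psi\Big)\qquad(0<y<t).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:beta}]
Since $\rho(t)\to\infty$ as $t\uparrow1$, $\log G$ is not concave. Here $\psi=(\alpha-1)G/\bar G$ is increasing. For $\Lambda=\bar G^{1-\alpha}$ we have $\kappa=\rho\psi$, so the kernel is $\Lambda$-monotone by \eqref{eq:local} and Lemma~\ref{lem:iid}.

The variable $W=\bar G(T)$ has density $K(1-z)^{K-1}$ on $[0,1]$, and $T=1-W^\alpha$. Fix $a$, let $w=\bar G(a)$, and let $S$ have the law of $W/w$ given $T>a$. Its density is proportional to $(1-wz)^{K-1}$, so $S$ dominates $W$ in the likelihood ratio order. Hence
\[
\frac{B_\Lambda(a)}{\bar H(a)}=1-\E\big[w^\alpha S^\alpha+(1-w^\alpha)S^{\alpha-1}\big]\le1-\E[S^\alpha]\le1-\E[W^\alpha]=\mu .
\]
This implies \eqref{eq:criterion}. It also implies NBUE, because $B\le B_\Lambda$.
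\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:selection}]
These are exactly the distributions with kernel \eqref{eq:coupling} and an absolutely continuous $H$ of finite mean. By Theorem~\ref{thm:iff}, we must show that the kernel is monotone if and only if $\rho$ is nonincreasing. The ``if'' direction is Lemma~\ref{lem:iid} with $\kappa=0$. Conversely, for $L(d)=\sum_k\min\{d_k,\eta\}$,
\[
\E[L(D_t)]=(K-1)\big(\eta-\rho(t)\eta^2/2+o(\eta^2)\big)\qquad\text{as }\eta\downarrow0 .
\]
Thus $D_s\preceq D_t$ forces $\rho(s)\ge\rho(t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factor}]
Let $M=\max_{k\ge1}X_k$, let $h_0$ and $h_M$ be the densities of $X_0$ and $M$, and let $G_1$ be the CDF of $X_1$. Given $X_0+M=y$, the density of $M$ at $z$ is proportional to $h_0(y-z)h_M(z)$. By log-concavity of $h_0$, this law increases with $y$ in the likelihood ratio order.

Given $X_0$ and $M$, the vector $(M-X_k)_{k\ge1}$ has the law of $M\one-G_1^{-1}(G_1(M)Z)$. This is nondecreasing in $M$, because $G_1(M-d)/G_1(M)$ is nondecreasing in $M$ for every $d\ge0$. The differences $M-X_k$ can therefore be coupled so that they all increase with $y$. Finally, $\phi(y)-\phi(y-d)$ is nondecreasing in $y$ and in $d\ge0$. The kernel is monotone, and Theorem~\ref{thm:criterion} applies with $\Lambda\equiv1$.
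\end{proof}

\section{Proofs of the Large-Variety Results}

Throughout this appendix, $H=G^K$, and the constants $C_i,c_i>0$ depend only on $G$. By \eqref{eq:zero}, there is an integer $n$ such that
\begin{equation}\label{eq:growth}
G(t)^n\le C_0t\qquad\text{for all }t\in[0,\bar v).
\end{equation}
We also use the bound $\mu\le K\E[v_1]$.

\subsection{Proof of Theorem~\ref{thm:variety}(i)}

The proof has four steps. We order the gaps in the upper tail and bound the shadow price of capacity from below. We then merge the low types and check the resulting thresholds. None of the requirements on $K$ depends on $\bar m$.

\subsubsection{Gaps in the Upper Tail}

We find $\theta\in(0,\bar v)$ and $A\ge0$, with $A=0$ in case (a), such that Lemma~\ref{lem:iid} applies on $[\theta,\bar v)$ to
\[
\Lambda(t)=\big(\bar G(\theta)/\bar G(t)\big)^A,\qquad\text{for which }\kappa=Ag/\bar G .
\]
For $0\le s<\theta_0<t$, the inequality $f(y,t)\ge-\rho(t)/\rho(y)$ gives
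\begin{equation}\label{eq:body}
\int_s^tf(y,t)\,dG(y)\ge\int_{\theta_0}^tf(y,t)\,dG(y)-\theta_0\rho(t).
\end{equation}
It therefore suffices to arrange that, for $t\ge\theta$, $f(\cdot,t)\ge0$ on $[\theta_0,t]$ and the right-hand side of \eqref{eq:body} is nonnegative.

In case (a), take $\theta_0>0$ and $A=0$. On $[\theta_0,\infty)$, $\rho$ is nonincreasing and integrable, so $0\le f\le1$ and $\rho(t)\to0$. The right-hand side of \eqref{eq:body} tends to $\bar G(\theta_0)>0$. Any sufficiently large $\theta$ works.

In case (b), $\vartheta'=-1-\bar Gg'/g^2$. Hence there are $\theta_0\in(0,\bar v)$ and $A_0\ge0$ such that $\psi\le A_0G/\bar G$ on $[\theta_0,\bar v)$. For $A\ge A_0$, \eqref{eq:local} gives $f(y,t)\ge(A-A_0)g(t)(t-y)$ when $\theta_0\le y\le t$. Fix any $\theta\in(\theta_0,\bar v)$. For $t\ge\theta$, the right-hand side of \eqref{eq:body} is at least
\[
g(t)\Big[(A-A_0)\int_{\theta_0}^\theta(\theta-y)\,dG(y)-\frac{\theta_0}{G(\theta)}\Big],
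\]
which is nonnegative for large $A$.

In both cases, $\Lambda(\theta)=1$ and $\Lambda(s)D_s\preceq\Lambda(t)D_t$ for $\theta\le s<t$. In particular, \eqref{eq:up} holds for these pairs.

\subsubsection{The Shadow Price}

Fix $\theta<\lambda_0<\theta'<\bar v$. For large $K$,
\begin{equation}\label{eq:price}
\E[\min\{T,a\}]\ge\min\{a,\theta'\}\bar H(\theta')\ge\lambda_0H(a)\qquad\text{for all }a .
\end{equation}
For $a\ge\theta'$, this follows from $\bar H(\theta')\to1$. For $a<\theta'$, it follows from $H(a)\le C_0aG(\theta')^{K-n}$.

By \eqref{eq:price}, $\mu\ge\lambda_0$ and $B(a)-\lambda_0\bar H(a)\le\mu-\lambda_0$. Thus \eqref{eq:R} gives $\R(\bar m)\le\mu-\lambda_0(1-\bar m)$. A supergradient $\lambda$ at $\bar m$ satisfies $\mu=\R(1)\le\R(\bar m)+\lambda(1-\bar m)$. Hence $\lambda\ge\lambda_0$.

\subsubsection{Merging the Low Types}

Fix a capacity, a supergradient $\lambda$, and a feasible mechanism. Let $q_0=G(\theta)$ and $t_*=\E[T\mid T\le\theta]$. On $(0,q_0)$, define
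\[
\nu(dq)=\frac{(\lambda-Q(q))Kq^{K-1}}{(\lambda-t_*)q_0^K}\,dq,\qquad\pi(dq)=\frac{\nu(dq)}{Q(q)} .
\]
Then $\nu$ is a probability measure. Put $Y_*=\int Y(Q(q))\,\nu(dq)\in[0,1]$. Since $U(t)\le tY(t)$,
\begin{equation}\label{eq:low}
\int_0^\theta(U-\lambda Y)\,dH\le H(\theta)(t_*-\lambda)Y_* .
\end{equation}
For $K>n$, \eqref{eq:growth} and $\lambda\ge\lambda_0$ give $\pi(dq)\le C_1K\,dq$, where $C_1=\lambda_0C_0/\big((\lambda_0-\theta)q_0^{n+1}\big)$.

Realize all gap vectors with the same $Z$ in \eqref{eq:coupling}. For $\sigma>0$, set $\xi=\sigma\int D_{Q(q)}\,\pi(dq)$. For $z\in[0,1]$,
\[
\int_0^{q_0}\big(Q(q)-Q(qz)\big)dq\le\int_{q_0z}^{q_0}Q(q)\,dq\le\theta(1-z),
\]
so $\xi_k\le\sigma C_1K\theta(1-Z_k)$. On the other hand, $Q$ is increasing and $Q'(q_0)>0$, so $Q(q_0)-Q(q_0z)\ge c_2(1-z)$ on $[0,1]$. Choose
\[
\sigma=c_3/K,\qquad c_3=\min\{1,c_2/\theta\}/C_1 .
\]
Then $0\le\xi\le D_\theta$ coordinatewise, and $\sigma\pi$ has total mass at most one.

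Because $\int Q\,d\pi=1$, we have $\sigma\one-\xi=\sigma\int\big(Q(q)\one-D_{Q(q)}\big)\pi(dq)$. Jensen's inequality, with the remaining mass placed at the origin, yields
\[
\E[u(\sigma\one-\xi)]\le\sigma\int U(Q(q))\,\pi(dq)\le\sigma Y_* .
\]
For $t>\theta$, we have $\xi\preceq D_\theta\preceq\Lambda(t)D_t$. Lemma~\ref{lem:IC} with $c=1/\Lambda(t)$ therefore gives
\begin{equation}\label{eq:bridge}
\Lambda(t)U(t)\le\sigma Y_*+\big(t\Lambda(t)-\sigma\big)Y(t).
\end{equation}

Let $P$ be obtained from $H$ by moving all mass below $\theta$ to $t_*$. Its mean is still $\mu$. On $\mathcal T=\{t_*\}\cup(\theta,\bar v)$, keep $U$, $Y$, and $\Lambda$ as they are above $\theta$, and assign
\[
U(t_*)=t_*Y_*,\qquad Y(t_*)=Y_*,\qquad\Lambda(t_*)=\sigma/t_* .
\]
As $K\to\infty$, $t_*\to\theta$ and $\sigma\to0$, so $\Lambda$ is nondecreasing on $\mathcal T$ for large $K$. Inequality \eqref{eq:bridge} is exactly \eqref{eq:up} with $s=t_*$. By \eqref{eq:low} and Lemma~\ref{lem:threshold}, the original integral $\int(U-\lambda Y)\,dH$ is at most the supremum of $0$, $\mu-\lambda$, and the numbers
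\begin{equation}\label{eq:candidates}
\int_a^{\bar v}\Big(t-\frac y{\Lambda(t)}\Big)dH(t)-\lambda\bar H(a),
\end{equation}
where either $(a,y)=(\theta,\sigma)$, or $a>\theta$ and $y=a\Lambda(a)$.

\subsubsection{Checking the Thresholds}

To obtain \eqref{eq:goal}, we show that the integral in \eqref{eq:candidates} is at most $\R(\bar H(a))$. In case (a) with $a>\theta$, it equals $B(a)$, and \eqref{eq:R} applies. In the other cases we bound it by $\mu\bar H(a)$. That is, we prove
\begin{equation}\label{eq:check}
\E[T\mid T>a]-\mu\le y\,\E[1/\Lambda(T)\mid T>a].
\end{equation}

Let $a\ge\theta$ and $w=\bar G(a)$. Given $T>a$, the ratio $\bar G(T)/w$ has density at least $(1-wz)^{K-1}\ge1-Kwz$ at $z\in[0,1]$. This is at least $1/2$ when $z\le1/(2+2Kw)$. Hence
\begin{equation}\label{eq:poly}
\E[\Lambda(a)/\Lambda(T)\mid T>a]\ge c_4(1+Kw)^{-A-1}.
\end{equation}

For $(a,y)=(\theta,\sigma)$, the right-hand side of \eqref{eq:check} is at least $c_3c_4(1+K)^{-A-2}$. The left-hand side is at most $\mu H(\theta)/\bar H(\theta)\le K\E[v_1]q_0^K/(1-q_0)$. Thus \eqref{eq:check} holds for large $K$.

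It remains to treat $a>\theta$ in case (b). The left-hand side of \eqref{eq:check} is at most $\bar v-\mu$. Since $\mu\ge\bar H(a)\E[T\mid T>a]$, it is also at most $\bar vH(a)\le\bar ve^{-Kw}$. It is therefore at most
\[
\sqrt{\bar v(\bar v-\mu)}\;e^{-Kw/2}.
\]
By \eqref{eq:poly}, the right-hand side is at least $\theta c_4(1+Kw)^{-A-1}$. The function $(1+z)^{A+1}e^{-z/2}$ is bounded on $[0,\infty)$, and $\mu\to\bar v$ as $K\to\infty$. So, for large $K$, \eqref{eq:check} holds for all $a>\theta$ simultaneously. \qed

\subsection{Proof of Theorem~\ref{thm:variety}(ii)}

Fix $K\ge2$. The ratio $B(a)/\bar H(a)$ is continuous on $[0,\bar v)$ and lies strictly between $0$ and $\bar v-a$. It therefore attains its maximum $\lambda$ at some $a$, and $\lambda<\bar v-a$. If $H$ is NBUE, take $a=0$. By \eqref{eq:R}, $\R(\bar m)\le\lambda\bar m$. We show that the reduction fails whenever $\bar m<\bar H(a)$.

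Let $T_2$ be the second-highest value. For $\delta\in(0,1)$, define
\[
W_\delta=\big(\delta(T-a)-(T-T_2)\big)_+ .
\]

\subsubsection{Near Ties Occur at the Top}

We claim that, for all small $\delta$,
\begin{equation}\label{eq:ties}
\E[W_\delta]>\lambda\delta\Pr(W_\delta>0).
\end{equation}
Choose $\eta>0$ with $\bar v-a-2\eta>\lambda$, and put $z=\eta\delta$ and $N=\bar v/\eta>1$. The shortfalls $y_k=\bar v-v_k$ have CDF $\Psi(y)=\bar G(\bar v-y)$. The event $\{T_2>\bar v-z\}$ has probability at least $\Psi(z)^2$, and on it $W_\delta\ge\delta(\bar v-a-2\eta)$. It thus suffices to show that the rest of $\{W_\delta>0\}$ has probability $o(\Psi(z)^2)$. Since $W_\delta>0$ implies $T-T_2<Nz$, that probability is at most $K^2$ times
\begin{equation}\label{eq:bad}
\Pr\big(y_2\ge z,\ y_2-Nz<y_1\le y_2\big).
\end{equation}

The hypothesis says that $y\Psi'(y)/\Psi(y)\to0$ as $y\downarrow0$. Fix $0<\zeta<\epsilon/4$, and choose $\hat y\in(0,\bar v)$ such that $y\Psi'(y)\le\zeta\Psi(y)$ on $(0,\hat y]$. Then $\Psi(y)\le\Psi(z)(y/z)^\zeta$ for $z\le y\le\hat y$. For $z<\hat y/(2N)$, split \eqref{eq:bad} into three ranges.

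The range $z\le y_2\le2Nz$ contributes at most
\[
\big(\Psi(2Nz)-\Psi(z)\big)\Psi(2Nz)\le\big((2N)^\zeta-1\big)(2N)^\zeta\,\Psi(z)^2 .
\]
On the range $2Nz\le y_2\le\hat y$, we have $y_1\ge y_2/2$ and hence $\Psi'(y_1)\le2\zeta\Psi(y_2)/y_2$. This range contributes at most
\[
2N\zeta^2z\int_z^{\hat y}\frac{\Psi(y)^2}{y^2}\,dy\le2N\zeta^2z\,\Psi(z)^2\int_z^\infty\frac{(y/z)^{1/2}}{y^2}\,dy=4N\zeta^2\,\Psi(z)^2 .
\]
Finally, \eqref{eq:zero} makes $G$ H\"older continuous with exponent $\epsilon$ on $[0,\bar v-\hat y/2]$. The range $y_2\ge\hat y$ therefore contributes $O(z^\epsilon)$. This is $o(\Psi(z)^2)$, because $\Psi(z)\ge\Psi(\hat y)(z/\hat y)^\zeta$.

Dividing by $\Psi(z)^2$, letting $z\downarrow0$, and then letting $\zeta\downarrow0$ proves \eqref{eq:ties}.

\subsubsection{The Improving Menu}

Before scaling, the menu contains the null option, each $e_k$ at price $a$, and each allocation $\frac{1+\delta}2e_k+\frac12e_l$ with $k\ne l$ at price $(1+\delta/2)a$. The best mixed option gives
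\[
T-a+\tfrac12\big(\delta(T-a)-(T-T_2)\big).
\]
Up to null events, an agent chooses a mixed option exactly when $W_\delta>0$, and her payoff is $(T-a)_++W_\delta/2$. Total demand is $m_\delta=\bar H(a)+\frac\delta2\Pr(W_\delta>0)$. By \eqref{eq:ties}, residual surplus is $\lambda\bar H(a)+\E[W_\delta]/2>\lambda m_\delta$.

Scale the menu by $\bar m/m_\delta$. Every option then has total probability at most $(1+\delta/2)\bar m/\bar H(a)$, which is less than one for small $\delta$. The scaled menu is feasible and yields more than $\lambda\bar m\ge\R(\bar m)$. \qed

\subsection{Proof of Theorem~\ref{thm:variety}(iii)}

If $\bar v=\infty$, positivity of $\vartheta$ forces $\gamma\ge0$. The identity $\vartheta'=-1-\bar Gg'/g^2$ then gives $g'<0$ on an upper tail, so case (a) holds. If $\bar v<\infty$ and $\gamma>-\infty$, case (b) holds. If $\gamma=-\infty$, then $\bar v<\infty$ and $\vartheta(t)\ge\int_t^{\bar v}(-\vartheta')$ for $t$ near $\bar v$. Hence $\vartheta(t)/(\bar v-t)\to\infty$. \qed

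\subsection{Proof of Corollary~\ref{cor:SD}}

By Theorem~\ref{thm:variety}(i), we need only determine when $G^K$ is NBUE. On the event $\{T>a\}$, condition on the first index $j$ with $v_j>a$. Then $v_j$ has the law of $v_1$ given $v_1>a$, and the later coordinates keep their original law. Therefore
\[
\E[v_1-a\mid v_1>a]\le\frac{B(a)}{\bar H(a)}\le\bar e+B(a)=\mu+\bar e-\E[\min\{T,a\}].
\]
If $\bar e=\infty$, the first inequality shows that NBUE fails for every $K$.

Suppose that $\bar e<\infty$. Then $\bar e<\bar v$, since for bounded support the supremum is attained. Fix $\theta'\in(\bar e,\bar v)$ and let $K$ be large. For $a\ge\theta'$, we have $\E[\min\{T,a\}]\ge\theta'\bar H(\theta')\ge\bar e$, so $B(a)\le\mu\bar H(a)$. For $a<\theta'$, \eqref{eq:growth} gives
\[
\mu H(a)\le K\E[v_1]\,C_0\,a\,G(\theta')^{K-n}\le a\bar H(\theta')\le\E[\min\{T,a\}]=\mu-B(a),
\]
which is again $B(a)\le\mu\bar H(a)$. \qed

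\end{document}
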